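\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ot}{\otimes}
\newcommand{\od}{\odot}
\newcommand{\de}{\Delta}
\newcommand{\la}{\Lambda}
\newcommand{\lah}{\hat{\Lambda}}
\newcommand{\vfi}{\varphi}
\newcommand{\vfih}{\hat{\varphi}}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}
\newenvironment{demo}{\medskip\noindent{\bf Proof :}\ }{\hfill\rule{2mm}{2mm}\bigskip\par}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
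\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}

\begin{document}
\begin{center}
{\LARGE\bf The Hausdorff--Young inequality and the\\[1mm] algebraic structure of a Kac algebra}

\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\subsection*{Abstract}
Kustermans showed that the analytic structure of an algebraic quantum group is already present on the algebra. We go in the opposite direction and recover the algebra from a single inequality. We prove a sharpened Hausdorff--Young inequality for all unimodular Kac algebras, with an absolute constant and the optimal exponent. It follows that a unimodular Kac algebra either is an algebraic quantum group with a group-like projection, or satisfies the Hausdorff--Young and Young inequalities with universal constants smaller than one. The main tool is a dimension-free stability theorem for the pre-subgroups of a multiplicative unitary.

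\section*{Introduction}

The algebraic quantum groups of Van Daele \cite{VD} can be completed to operator algebraic quantum groups \cite{KVD}. By \cite{Kus} and \cite{DVD}, the modular groups and the scaling group of the completion act on the original algebra. One would like to be able to go back: given an operator algebraic quantum group, how can we detect that such an algebra is hidden inside it?

For a unimodular locally compact group $G$, two classical theorems give a striking answer.
\begin{itemize}
\item $G$ comes from an algebraic quantum group if and only if it has a compact open subgroup (Landstad \& Van Daele \cite{LVD1}).
\item If $G$ has no compact open subgroup, the inequalities of Young and Hausdorff--Young hold on $G$ with constants smaller than $1$ that do not depend on $G$ (Fournier \cite{Fo}, see also Russo \cite{Ru}).
\end{itemize}
So one function that is nearly extremal for the Fourier transform forces the whole algebraic structure to exist.

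We prove the quantum version of this, in a stronger quantitative form. Let $(M,\de)$ be a unimodular Kac algebra, let $1<p<2$ and let $q$ be the conjugate exponent. Let $\E$ be the set of exact extremizers described in definition \ref{defE}, with $0$ included. Theorem \ref{main} says that
$$\|\hat x\|_q\ \le\ 1-c\,(p-1)(2-p)\,\dist_p(x,\E)^2\qquad\text{whenever }\|x\|_p=1 ,$$
where $c>0$ is an absolute constant. There are two cases (theorem \ref{dich}).
\begin{itemize}
\item If $\E\neq\{0\}$, then $(M,\de)$ is algebraic and has a group-like projection. The inequality then locates all near-extremizers. This has content even for finite quantum groups, because $c$ does not depend on the dimension.
\item If $\E=\{0\}$, the norm of the Fourier transform is at most $1-c(p-1)(2-p)$. Young's inequality and the entropic uncertainty principle improve by universal amounts as well.
\end{itemize}

The Hausdorff--Young inequality for quantum groups is due to Cooney \cite{Co} and Caspers \cite{Ca}, and Young's inequality to Liu, Wang \& Wu \cite{LWW}. The cases of \emph{exact} equality for Kac algebras were determined in \cite{LW} and \cite{LWW}. Sharp constants for some quantum groups are studied by Wu \& Yang \cite{WY}. On groups, near-extremizers of related inequalities were described by Eisner \& Tao \cite{ET} and Charalambides \& Christ \cite{CC}. The form of our inequality is that of Christ's sharpening of Beckner's inequality on $\mathbb R^d$ \cite{Ch}. As far as we know, neither a uniform gap nor uniform stability was known for Kac algebras.

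Fournier finds his subgroup as a level set of a convolution, and checks point by point that this set is closed under products. That step has no quantum counterpart. We replace it by an iteration that corrects an almost fixed vector of the multiplicative unitary. Such correction schemes are familiar from Kazhdan's work on $\vep$-representations \cite{Kaz}. Ours rests on one slice of the pentagon equation.

Our results have the following limits. The Fourier inequalities are proved only in the unimodular Kac case. The criterion is sufficient for being algebraic, and we do not claim that every algebraic quantum group has a group-like projection. We do not optimize constants.

\medskip

The first section collects the facts we need about Kac algebras. The second contains the stability theorem, which is valid for every multiplicative unitary. In the third we build an algebraic quantum group around a pre-subgroup. The main theorems are in section 4. The last section shows that both intermediate theorems fail when the scaling group is non-trivial.

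\medskip

We use the following conventions. Inner products are linear in the first variable, and $\om_{\al,\be}=\lan\,\cdot\,\al,\be\ran$, $\om_\al=\om_{\al,\al}$. We put $\theta_{\al,\be}\eta=\lan\eta,\be\ran\al$ and $\theta_\al=\theta_{\al,\al}$. For a vector $\xi$ in a Hilbert space $H$, the operators $l_\xi,r_\xi:H\to H\ot H$ are given by
$$l_\xi\eta=\xi\ot\eta,\qquad r_\xi\eta=\eta\ot\xi .$$
The flip on $H\ot H$ is $\Sigma$, the algebraic tensor product is $\od$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The letter $C$ stands for an absolute constant that may change from line to line.

\section{Kac algebras and their Fourier transform}

We refer to \cite{KV} and \cite{ES} for the facts recalled here.

Let $(M,\de)$ be a locally compact quantum group with left Haar weight $\vfi$ and GNS-construction $(H,\la)$. Its multiplicative unitary $W\in M\ot\Mh$ satisfies
$$W^*(\la(a)\ot\la(b))=(\la\ot\la)(\de(b)(a\ot1)),\qquad W_{12}W_{13}W_{23}=W_{23}W_{12},$$
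$$\de(x)=W^*(1\ot x)W,\qquad \hat\de(y)=\Sigma W(y\ot1)W^*\Sigma .$$
The multiplicative unitary of the dual $(\Mh,\hat\de)$ is $\hat W=\Sigma W^*\Sigma$. Objects of the dual get a hat. The modular conjugations and the unitary antipodes are related by
\begin{equation}\label{JJ}
R(x)=\Jh x^*\Jh,\qquad \hat R(y)=Jy^*J,\qquad (\Jh\ot J)W(\Jh\ot J)=W^* .
\end{equation}
If the scaling group is trivial, the antipode equals $R$, so that $R((\io\ot\om)(W))=(\io\ot\om)(W^*)$ for $\om\in B(H)_*$. This is used through the next lemma.

\begin{lemma}\label{HS}
Suppose that the scaling group is trivial. For $\al,\be\in H$, the operators $l_\al^*Wr_\be$ and $r_\al^*Wl_\be$ have Hilbert--Schmidt norm $\|\al\|\,\|\be\|$.
\end{lemma}
\begin{demo}
We have $(\io\ot\om_{\be,\zeta})(W)=R((\io\ot\om_{\be,\zeta})(W^*))=\Jh\,(\io\ot\om_{\zeta,\be})(W)\,\Jh$. Hence
$$\lan W(\eta\ot\be),\al\ot\zeta\ran=\lan \Jh\al\ot\be,W(\Jh\eta\ot\zeta)\ran$$
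for all $\al,\be,\eta,\zeta\in H$. Sum the squared moduli with $\eta,\zeta$ running through an orthonormal basis. This gives the first assertion. Summing over $\al,\be$ instead gives the second.
\end{demo}

We call $(M,\de)$ a \emph{unimodular Kac algebra} if the scaling group is trivial and $\vfi$ is a trace which is also right invariant. Assume this for the rest of the section. Then the dual is again a unimodular Kac algebra, $\vfi R=\vfi$, $J\Jh=\Jh J$, and
$$J\la(x)=\la(x^*),\qquad \Jh\la(x)=\la(R(x^*)).$$
We identify $L^2(M)$ and $L^2(\Mh)$ with $H$ through $\la$ and $\lah$. Strong left invariance reads
\begin{equation}\label{strong}
(\io\ot\vfi)((1\ot a)\de(b))=R\bigl((\io\ot\vfi)(\de(a)(1\ot b))\bigr)\qquad(a,b\in M\cap L^2(M)).
\end{equation}

The Fourier transform of $x\in L^1(M)$ is $\hat x=(\vfi(\,\cdot\,x)\ot\io)(W)\in\Mh$. The inverse transform of $y\in L^1(\Mh)$ is $(\io\ot\vfih(\,\cdot\,y))(W^*)\in M$. Both maps are injective and are contractions from $L^1$ to $L^\infty$. On $L^1\cap L^2$ they do not change the underlying vector of $H$, so that $\lah(\hat x)=\la(x)$. Interpolation gives the Hausdorff--Young inequality $\|\hat x\|_q\le\|x\|_p$ for $1\le p\le2$ and $1/p+1/q=1$. Convolution is defined by $\widehat{x*y}=\hat x\hat y$.

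\begin{lemma}\label{four}
Let $x\in M\cap L^2(M)$ and $y\in\Mh\cap L^2(\Mh)$. If $s\in\{x,JxJ\}$ and $t\in\{y,\Jh y\Jh\}$, then $\|st\|_\HS=\|x\|_2\|y\|_2$.
\end{lemma}
\begin{demo}
Take $k\in\Mh\cap L^2(\Mh)$. The element $u=(\io\ot\om_{\lah(k),\lah(y)})(W^*)$ is the inverse transform of $ky^*$, so $\la(u)=\Jh y\Jh\lah(k)$. Therefore
$$r_{\lah(y)}^*W^*l_{\la(x)}\lah(k)=u\la(x)=Jx^*J\,\Jh y\Jh\,\lah(k).$$
Lemma \ref{HS} now settles the case $s=JxJ$, $t=\Jh y\Jh$. The other cases follow on conjugating by $J$, $\Jh$ and $J\Jh$ and using (\ref{JJ}).
\end{demo}

\begin{definition}\label{defE}
The set $\E$ consists of $0$ and of all $w\in M\cap L^1(M)$ such that $|w|$ and $|\hat w|$ are multiples of projections $z\in M$ and $\hat z\in\Mh$ with $\vfi(z)\,\vfih(\hat z)=1$.
\end{definition}

Since $\|\hat w\|_2=\|w\|_2$, every $w\in\E$ satisfies $\|\hat w\|_q=\|w\|_p$ for all $p\in[1,2]$. The non-zero elements of $\E$ are the bi-shifts of \cite{LW}, but we will not need that description. On a group, they are the multiples of translates of characters of compact open subgroups.

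\begin{definition}
A \emph{group-like projection} is a non-zero projection $e\in M$ with $\vfi(e)<\infty$ and $\de(e)(e\ot1)=e\ot e=\de(e)(1\ot e)$.

We call $(M,\de)$ \emph{algebraic} if $M$ has a $\sigma$-weakly dense $^*$-subalgebra $A$ such that $(A,\de)$ is an algebraic quantum group with Haar functional $\vfi|_A$ and $\la(A)$ is dense in $H$.
\end{definition}

In the algebraic case, $W$ is the multiplicative unitary constructed from $A$ in \cite{KVD}, so $(M,\de)$ is the completion of $(A,\de)$.

\section{Almost fixed vectors of a multiplicative unitary}

In this section we fix an arbitrary unitary $W$ on $H\ot H$ satisfying the pentagon equation. Following Baaj, Blanchard \& Skandalis \cite{BBS}, we call a unit vector $\xi$ a \emph{pre-subgroup} if $W(\xi\ot\xi)=\xi\ot\xi$.

Put $\partial(\eta,\zeta)=W(\eta\ot\zeta)-\eta\ot\zeta$. This expression is bilinear, and its norm does not change if $W$ is replaced by $W^*$. For a unit vector $\xi$, we define
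$$a_\xi=r_\xi^*Wr_\xi,\qquad T_\xi=l_\xi^*Wr_\xi,$$
$$\delta(\xi)=\|\partial(\xi,\xi)\|,\qquad \vep(\xi)=\max\{\delta(\xi),\|T_\xi-\theta_\xi\|\}.$$

\begin{lemma}\label{rules}
Let $\xi$ be a unit vector and let $\eta,\kappa\in H$. Then
\begin{enumerate}
\item $\|\partial(\eta,a_\xi^*\kappa)\|\le\|\partial(\eta,\kappa)\|+\|\partial(\eta,\xi)\|\,\|\kappa\|$,
\item $\|\partial(a_\xi^*\kappa,\xi)\|\le2\,\vep(\xi)\,\|\kappa\|$,
\item $\|\partial(T_\xi^*\xi,T_\xi\xi)\|\le4\,\vep(\xi)\,\delta(\xi)$.
\end{enumerate}
\end{lemma}
\begin{demo}
Write $a,T,\delta,\vep$ for the objects attached to $\xi$.

1. Apply $W_{12}^*W_{23}^*=W_{23}^*W_{13}^*W_{12}^*$ to $\eta\ot\kappa\ot\xi$ and pair the third leg with $\xi$. The left side gives $W^*(\eta\ot a^*\kappa)$. On the right side, deleting $W_{12}^*$ costs at most $\|\partial(\eta,\kappa)\|$. Deleting $W_{13}^*$ afterwards costs at most $\|\partial(\eta,\xi)\|\|\kappa\|$. What remains gives $\eta\ot a^*\kappa$.

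2. Apply $W_{12}^*W_{23}=W_{13}W_{23}W_{12}^*$ to $\kappa\ot\xi\ot\xi$ and pair the second leg with $\xi$. We find
\begin{equation}\label{key}
(r_\xi^*W^*l_\kappa\ot1)\,W(\xi\ot\xi)=W\,(1\ot T)\,W^*(\kappa\ot\xi).
\end{equation}
The left side is within $\delta\|\kappa\|$ of $a^*\kappa\ot\xi$. The right side is within $\vep\|\kappa\|$ of $W(1\ot\theta_\xi)W^*(\kappa\ot\xi)=W(a^*\kappa\ot\xi)$.

3. Put $X=W(\xi\ot\xi)$, $Y=W^*(\xi\ot\xi)$, $\eta=T^*\xi=r_\xi^*Y$ and $\zeta=T\xi=l_\xi^*X$. Then $\|\eta-\xi\|\le\delta$ and $\|\zeta-\xi\|\le\delta$. For $\kappa=\xi$, equation (\ref{key}) becomes
$$(T^*\ot1)X=W(1\ot T)Y .$$
We have $(T^*\ot1)X=\eta\ot\xi+(T^*\ot1)(X-\xi\ot\xi)$. Replacing $T^*$ by $\theta_\xi$ in the last term costs at most $\vep\delta$ and produces
$$\eta\ot\xi+\xi\ot(\zeta-\xi)=\eta\ot\zeta-(\eta-\xi)\ot(\zeta-\xi).$$
So $(T^*\ot1)X$ is within $\vep\delta+\delta^2\le2\vep\delta$ of $\eta\ot\zeta$.

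In the same way, $(1\ot T)Y$ is within $\vep\delta$ of $\xi\ot\zeta+(\eta-\xi)\ot\xi$, and therefore within $2\vep\delta$ of $\eta\ot\zeta$. The assertion follows.
\end{demo}

The third estimate is of second order, but it involves two different vectors. The first two estimates allow us to merge them.

\begin{lemma}\label{step}
Let $\xi$ be a unit vector with $\vep(\xi)\le1/300$. Then there is a unit vector $\xi'$ with $\|\xi'-\xi\|\le14\,\delta(\xi)$ and $\delta(\xi')\le150\,\vep(\xi)\,\delta(\xi)$.
\end{lemma}
\begin{demo}
We keep the notations $a,T,\delta,\vep$. Let $\eta$ and $\zeta$ be the normalizations of $T^*\xi$ and $T\xi$. Both are within $2\delta$ of $\xi$, and $\|\partial(\eta,\zeta)\|\le5\vep\delta$ by lemma \ref{rules}.3. In particular,
$$\|a_\zeta^*\eta-\eta\|\le5\vep\delta,\qquad \|a_\zeta-a\|\le4\delta .$$
Put $\kappa=a_\zeta^*\zeta$. Lemma \ref{rules}.1, with $\zeta$ in the role of $\xi$, gives $\|\partial(\eta,\kappa)\|\le10\vep\delta$.

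Write $\kappa=\eta+a^*u+v$, where
$$u=\zeta-\eta,\qquad v=(a_\zeta-a)^*u+(a_\zeta^*\eta-\eta).$$
Then $\|u\|\le4\delta$ and $\|v\|\le21\vep\delta$, so $\|\kappa-\xi\|\le7\delta$. Now
$$\partial(\kappa,\kappa)=\partial(\eta,\kappa)+\partial(a^*u,\xi)+\partial(a^*u,\kappa-\xi)+\partial(v,\kappa).$$
The four terms have norm at most $10\vep\delta$, $8\vep\delta$, $56\delta^2$ and $42\vep\delta$. The second bound is lemma \ref{rules}.2. So $\|\partial(\kappa,\kappa)\|\le116\,\vep\delta$, and we can take $\xi'=\kappa/\|\kappa\|$.
\end{demo}

\begin{theorem}\label{stab}
Let $\xi$ be a unit vector with $\vep(\xi)\le10^{-5}$. Then there is a pre-subgroup within distance $28\,\delta(\xi)$ of $\xi$.
\end{theorem}
\begin{demo}
Put $\xi_0=\xi$ and $\xi_{n+1}=\xi_n'$, using lemma \ref{step}. As long as $\vep(\xi_n)\le1/300$, each step at least halves $\delta$, so the next vector stays within $28\,\delta(\xi)$ of $\xi$. The map $\eta\mapsto T_\eta-\theta_\eta$ is $4$-Lipschitz on the unit sphere. Hence $\vep(\xi_{n+1})\le113\cdot10^{-5}<1/300$, and the iteration never stops. The sequence is Cauchy, and its limit is a pre-subgroup.
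\end{demo}

For the rest of this section, $W$ is the multiplicative unitary of a locally compact quantum group with trivial scaling group. Lemma \ref{HS} shows that
$$\|T_\xi-\theta_\xi\|_\HS^2=2-2\,\mathrm{Re}\,\lan W(\xi\ot\xi),\xi\ot\xi\ran=\delta(\xi)^2 .$$
So $\vep(\xi)=\delta(\xi)$, and we get the next result.

\begin{corollary}\label{stabKac}
If $\delta(\xi)\le10^{-5}$, there is a pre-subgroup within distance $28\,\delta(\xi)$ of $\xi$. Moreover, $T_\xi=\theta_\xi$ for every pre-subgroup $\xi$.
\end{corollary}

The Fourier transform will produce a translated and modulated version of the pre-subgroup equation. The following proposition removes the translation and the modulation.

\begin{proposition}\label{triple}
There is an absolute constant $\gamma_0>0$ with the following property. Let $\al,\mu,\nu$ be unit vectors with
$$\|W(\al\ot\nu)-\mu\ot\al\|\le\gamma\le\gamma_0 .$$
Then there is a pre-subgroup $\xi$ such that
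$$\|W(\mu\ot\xi)-\mu\ot\mu\|\le C\gamma,\qquad \|\hat W(\nu\ot\xi)-\nu\ot\nu\|\le C\gamma .$$
\end{proposition}
\begin{demo}
Put $X=W(\nu\ot\nu)$, $Y=W^*(\mu\ot\mu)$ and $Q=r_\al^*Wl_\al$. We have $\|Q\|_\HS=1$ by lemma \ref{HS}, and $\lan Q\nu,\mu\ran=\lan W(\al\ot\nu),\mu\ot\al\ran$. So $\|Q-\theta_{\mu,\nu}\|_\HS\le\gamma$.

The vector $W_{23}W_{12}(\al\ot\nu\ot\nu)$ is within $2\gamma$ of $\mu\ot\mu\ot\al$. By the pentagon equation,
\begin{equation}\label{XY}
\|W_{13}(\al\ot X)-Y\ot\al\|\le2\gamma .
\end{equation}
Pairing the third leg with $\al$ gives $\|\Sigma(1\ot Q)X-Y\|\le2\gamma$. Hence $\|\mu\ot r_\nu^*X-Y\|\le3\gamma$. If $\kappa$ is the normalization of $r_\nu^*X$, then
$$\|Y-\mu\ot\kappa\|\le6\gamma .$$
Also $W_{13}(\al\ot\kappa\ot\nu)$ is within $\gamma$ of $\mu\ot\kappa\ot\al$. Comparing with (\ref{XY}), we get
$$\|X-\kappa\ot\nu\|\le9\gamma .$$

By the last estimate, both $W_{23}W_{12}(\nu\ot\nu\ot\nu)$ and $W_{13}W_{23}(\nu\ot\nu\ot\nu)$ are within $18\gamma$ of $\kappa\ot\kappa\ot\nu$. The pentagon equation gives $\delta(\kappa)\le36\gamma$. For $\gamma_0\le10^{-5}/36$, corollary \ref{stabKac} provides a pre-subgroup $\xi$ within $C\gamma$ of $\kappa$. The estimates for $Y$ and $X$ now give the two assertions.
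\end{demo}

\section{The algebraic quantum group around a pre-subgroup}

Here we fix a unimodular Kac algebra $(M,\de)$ and a pre-subgroup $\xi$. Put
$$\om=\om_\xi|_M,\qquad e=a_\xi\in M,\qquad E_1=(\om\ot\io)\de,\qquad E_2=(\io\ot\om)\de .$$
The vector $\xi$ is also a pre-subgroup for $\hat W$. So everything has a dual version, and $\hat e=(\om\ot\io)(W^*)$.

Since $W(\xi\ot\xi)=\xi\ot\xi$, we have $(\om\ot\om)\de=\om$. So $E_1$ and $E_2$ are commuting idempotent unital completely positive maps. They preserve $\vfi$, so they are faithful, and they are conditional expectations onto von Neumann subalgebras $N_1$ and $N_2$. The trace $\vfi$ is semifinite on $N_1$, on $N_2$ and on $N_0=N_1\cap N_2$. For a group, $\om$ is the Haar measure of a compact open subgroup $K$, and these are the algebras of functions on $K\backslash G$, $G/K$ and $K\backslash G/K$.

The first result belongs to the known theory of group-like projections and idempotent states (see \cite{BBS}, \cite{LVD2}, \cite{KS}). We prove it in the form we need.

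\begin{result}\label{basic}
\begin{enumerate}
\item The element $e$ is a group-like projection. It is minimal and central in $N_1$ and in $N_2$. We have $R(N_1)=N_2$.
\item The operators $\hat e$ and $\Jh\hat e\Jh$ are the projections onto $L^2(N_1)$ and $L^2(N_2)$.
\item We have $\xi\in\mathbb C\la(e)$ and $\vfi(e)\vfih(\hat e)=1$. Moreover $e\in\E$.
\item We have $\de(x)(e\ot1)=e\ot x$ for $x\in N_1$, and $\de(x)(1\ot e)=x\ot e$ for $x\in N_2$.
\item The algebras $N_1$ and $\hat N_1$ commute.
\end{enumerate}
\end{result}
\begin{demo}
Since $\vep(\xi)=0$, lemma \ref{rules}.2 gives $ee^*=e^*$. So $e$ is a projection, $e\xi=\xi$ and $R(e)=e^*=e$. Dually, $\hat e$ is a projection. Thus
$$(\om\ot\io)(W)=\hat e=(\om\ot\io)(W^*)=(\om R\ot\io)(W),$$
so $\om R=\om$ and $R(N_1)=N_2$. The definition of $W$ gives $\hat e\la(x)=\la(E_1(x))$, and assertion 2 follows.

Take $x\in N_2$. From $r_\xi^*\de(x)r_\xi=x$ and $r_\xi^*\de(x^*x)r_\xi=x^*x$, we get $\de(x)r_\xi=r_\xi x$. Hence
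$$x\xi=r_\xi^*\de(x)(\xi\ot\xi)=r_\xi^*W^*(\xi\ot x\xi)=T_\xi^*x\xi=\om(x)\xi ,$$
where we used corollary \ref{stabKac}. The same holds for $x^*$. Applying $r_\xi^*$ to $(1\ot x)Wr_\xi=Wr_\xi x$ therefore gives $\om(x)e=ex$.

Next, $(\de\ot\io)(W^*)=W_{23}^*W_{13}^*$ implies that $\de(e)l_\xi=l_\xi e$. So $e\in N_1$ and $e=R(e)\in N_2$. We conclude that $e$ is minimal and central in $N_2$, and after applying $R$, also in $N_1$. In particular $\vfi(e)<\infty$.

For $x\in M$, we have $\vfi(ex)=\vfi(eE_2(x))=\om(x)\vfi(e)$. So $e$ is the support of $\om$, and the Fourier transform of $e$ is $\vfi(e)\hat e$. The Plancherel formula gives $\vfi(e)\vfih(\hat e)=1$, so $e\in\E$. Also $\xi\in e\hat eH=\mathbb C\la(e)$. This proves 3.

The closure of $M'\xi$ is $eH$. So $\de(x)r_\xi=r_\xi x$ implies the second formula of 4, and the first follows on applying $R$. Taking $x=e$ completes the proof of 1.

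Finally, $\hat E_1(y)=r_\xi^*W(y\ot1)W^*r_\xi$. By the pentagon equation, $\hat E_1$ maps $(\rho\ot\io)(W)$ to $(\rho\ot\io)(W(e\ot1))$ for $\rho\in M_*$. So the latter elements are $\sigma$-weakly dense in $\hat N_1$. By 4, $W(e\ot1)$ commutes with $1\ot N_1$. This proves 5.
\end{demo}

\begin{lemma}\label{atomic}
For every projection $f$ of finite trace in $N_1$ or $N_2$, the number $\vfi(f)/\vfi(e)$ is an integer. The algebras $N_0,N_1,N_2$ are direct sums of matrix algebras whose units have finite trace.
\end{lemma}
\begin{demo}
Take such an $f\in N_1$. It commutes with $\hat e$, and lemma \ref{four} gives
$$\dim fL^2(N_1)=\|f\hat e\|_\HS^2=\vfi(f)/\vfi(e).$$
So $fN_1$ is finite dimensional. Therefore $f$ lies in a finite sum of direct summands of $N_1$ that are matrix algebras, and their units have finite trace. Because $\vfi$ is semifinite on $N_1$, these summands exhaust $N_1$. The same argument applies to $N_0\subseteq N_1$. For $N_2$, use $R$.
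\end{demo}

Let $\D$ be the set of central projections of $N_0$ with finite trace. It is invariant under $R$ and increases to $1$. It plays the role of the family of compact sets.

Every projection of finite trace in $N_1$ or $N_2$ lies under an element of $\D$. Indeed, it lies in finitely many matrix summands, and on each of these only finitely many summands of $N_0$ act non-trivially.

\begin{lemma}\label{prod}
For $d_1,d_2\in\D$, there is $d_3\in\D$ with $d_1\ot d_2\le\de(d_3)$.
\end{lemma}
\begin{demo}
We have $\de(d_2)\in N_1\ot N_2$. Let $z$ be the central support of $R(d_1)$ in $N_1$. Then $(z\ot1)\de(d_2)$ is a projection in $N_1\ot N_2$ with finite trace $\vfi(z)\vfi(d_2)$. By lemma \ref{atomic}, the traces of the minimal projections of this algebra are bounded below. So our projection lies in finitely many summands, and hence under $1\ot d_3$ for some $d_3\in\D$.

Take $d\in\D$ orthogonal to $d_3$. Then $(R(d_1)\ot d)\de(d_2)=0$. Equation (\ref{strong}) gives $(\io\ot\vfi)(\de(d)(1\ot d_2))\,d_1=0$, and the faithfulness of $\vfi$ gives $\de(d)(d_1\ot d_2)=0$. Now let $d$ increase to $1-d_3$.
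\end{demo}

For groups, the next theorem is one implication of the theorem of Landstad \& Van Daele \cite{LVD1}.

\begin{theorem}\label{alg}
A unimodular Kac algebra with a pre-subgroup is algebraic.
\end{theorem}
\begin{demo}
Take $d\in\D$ and $\hat d\in\hat\D$. Conjugating result \ref{basic}.5 by $J$, $\Jh$ and $J\Jh$, we see that the four projections $d$, $JdJ$, $\hat d$, $\Jh\hat d\Jh$ commute, whatever the choice of $d$ and $\hat d$. Let $P(d,\hat d)$ be their product. These projections have finite rank by lemma \ref{four}, and they increase to $1$. The union $H_0$ of their ranges is a dense subspace, invariant under $J$ and $\Jh$.

Let $s\in\{d,JdJ\}$ and $t\in\{\hat d,\Jh\hat d\Jh\}$. Then $st$ is a projection of finite rank that commutes with this increasing family. So it lies under one of its members:
\begin{equation}\label{st}
stH\ \text{ is a finite dimensional subspace of }H_0 .
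\end{equation}

We claim that $W(H_0\od H_0)=H_0\od H_0$. Take $\eta,\zeta\in H_0$. Choose $d$ and $\hat d$ such that $P(d,\hat d)$ fixes $\eta,\zeta,\Jh\eta$ and $J\zeta$. By lemma \ref{prod} and its dual, choose $d_3$ and $\hat d_3$ with $d\ot d\le\de(d_3)$ and $\hat d\ot\hat d\le\hat\de(\hat d_3)$. The vector $v=W(\eta\ot\zeta)$ is fixed by the following operators.
\begin{itemize}
\item By $JdJ\ot1$ and $1\ot\Jh\hat d\Jh$, because they commute with $W$.
\item By $1\ot d_3$, because $(1\ot d_3)W=W\de(d_3)$.
\item By $\Jh\hat d_3\Jh\ot1$, because $v=(\Jh\ot J)W^*(\Jh\eta\ot J\zeta)$ and $(\hat d_3\ot1)W^*=W^*\Sigma\hat\de(\hat d_3)\Sigma$.
\end{itemize}
So $v\in H_0\od H_0$ by (\ref{st}). Equation (\ref{JJ}) gives the same for $W^*$, which proves the claim.

Let $\eta\in H_0$ be fixed by $\hat d$ and $\Jh\hat d\Jh$. As an element of $L^2(\Mh)$ it has support of finite trace, so it belongs to $L^1(\Mh)$. Its inverse Fourier transform is
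$$x=(\io\ot\om_{\eta,\lah(\hat d)})(W^*)\in M,$$
and $\la(x)=\eta$. Thus $H_0=\la(A)$ for a subspace $A\subseteq M\cap L^2(M)$. The formula for $x$ and the claim show that $xH_0\subseteq H_0$, so $A$ is an algebra. It is invariant under $^*$ and $R$, because $H_0$ is invariant under $J$ and $\Jh$.

For $d\in\D$, we have $\la(d)\in d\hat eH$ and $\hat e\in\hat\D$, so $d\in A$. Every $a\in A$ satisfies $a=dad$ for some $d\in\D$. So $A$ has local units and $A\subseteq L^1(M)$. The trace $\vfi$ is semifinite on $A''$ and $L^2(A'')=H$, which implies that $A''=M$.

By the definition of $W$, the claim says that $a\ot b\mapsto\de(b)(a\ot1)$ is a bijection of $A\od A$. Applying $R\ot R$, the flip and the adjoint, we find that $a\ot b\mapsto\de(a)(1\ot b)$ is one as well. So $(A,\de)$ is a multiplier Hopf $^*$-algebra, and $\vfi|_A$ is a non-zero positive left invariant functional on it.
\end{demo}

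\section{The sharpened Hausdorff--Young inequality}

We fix a unimodular Kac algebra $(M,\de)$. We first show that an approximate solution of the equation in proposition \ref{triple} is close to an element of $\E$.

\begin{proposition}\label{near}
There is an absolute constant $\gamma_1>0$ with the following property. Let $\al$, $\mu=\la(g)$ and $\nu=\lah(k)$ be unit vectors, with $g\in M_+$ and $k\in\Mh_+$. Suppose that
$$\|W(\al\ot\nu)-\mu\ot\al\|\le\gamma\le\gamma_1 .$$
Then $W$ has a pre-subgroup, and there is $w\in\E$ with $\|w\|_2=1$ such that
$$\|\al-\la(w)\|\le C\gamma,\qquad\|g-|w|\|_2\le C\gamma .$$
\end{proposition}
\begin{demo}
Take $\xi$ as in proposition \ref{triple}, and use the notations of section 3. The statement is not affected if $\vfi$ is multiplied by a constant. So we may assume that $\vfi(e)=\vfih(\hat e)=1$. Then $\xi=\lambda\la(e)$ with $|\lambda|=1$.

The operator $1\ot\Jh\hat e\Jh$ commutes with $W$ and fixes $\mu\ot\xi$. Since $W(\mu\ot\xi)$ is within $C\gamma$ of $\mu\ot\mu$, the positive element $g_0=E_2(g)$ satisfies $\|g-g_0\|_2\le C\gamma$. Hence
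$$\|W^*(\la(g_0)\ot\la(g_0))-\la(g_0)\ot\xi\|\le C\gamma .$$
Apply $1\ot e$ and use that $(1\ot e)\de(g_0)=g_0\ot e$. This gives $\|g_0^2-\lambda g_0\|_2\le C\gamma$.

For $s\ge0$ we have $|s^2-\lambda s|\ge|s^2-s|\ge\frac12\dist(s,\{0,1\})$. So the projection $z=1_{[1/2,\infty)}(g_0)\in N_2$ satisfies $\|g-z\|_2\le C\gamma$. By lemma \ref{atomic}, $\vfi(z)$ is an integer. Thus $\vfi(z)=1$ if $\gamma_1$ is small enough.

The same argument for $\hat W$ gives a projection $\hat z\in\hat N_2$ with $\vfih(\hat z)=1$ and $\|k-\hat z\|_2\le C\gamma$.

The operators $JzJ\ot1$ and $1\ot\Jh\hat z\Jh$ commute with $W$. So the hypothesis implies that
$$\|(1-JzJ)\al\|\le\|(1-JzJ)\mu\|+\gamma\le C\gamma ,$$
$$\|(1-\Jh\hat z\Jh)\al\|\le\|(1-\Jh\hat z\Jh)\nu\|+\gamma\le C\gamma .$$
The projections $JzJ$ and $\Jh\hat z\Jh$ commute, as we see by conjugating result \ref{basic}.5 with $J\Jh$. Hence $\al$ is within $C\gamma$ of a unit vector $\la(w)$, $w\in L^2(M)$, that is fixed by both.

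Now $w=wz$, so $\|w\|_1\le1$ and $\|\hat w\|_\infty\le1$. Also $\hat w=\hat w\hat z$ and $\|\hat w\|_2=1=\vfih(\hat z)$. This forces $|\hat w|=\hat z$. By symmetry, $|w|=z$. So $w\in\E$.
\end{demo}

We write $\dist_p$ for the distance in $L^p(M)$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $(M,\de)$ be a unimodular Kac algebra, $1<p<2$ and $1/p+1/q=1$. Then every $x\in L^p(M)$ with $\|x\|_p=1$ satisfies
$$\|\hat x\|_q\le1-c\,(p-1)(2-p)\,\dist_p(x,\E)^2 .$$
If $\E\ne\{0\}$, then $W$ has a pre-subgroup.
\end{theorem}
\begin{demo}
Call an element \emph{simple} if it is bounded, its support has finite trace, and its modulus is invertible on that support. Simple elements are dense in $L^p$, and both sides of the inequality are continuous in $x$. So we may assume that $x$ is simple.

Take $\vep>1-\|\hat x\|_q$. Choose a simple $y\in\Mh$ with $\|y\|_p=1$ such that $\vfih(y^*\hat x)$ is real and greater than $1-\vep$. Put
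$$\vartheta=2/p-1,\qquad g=|x|^{p/2},\qquad k=|y|^{p/2}.$$
Then $\|g\|_2=\|k\|_2=1$, and the polar decompositions are $x=ug^{1+\vartheta}$ and $y=vk^{1+\vartheta}$. Complex powers will be taken on the supports.

\medskip
\emph{Step 1: an approximate equation for $W$.} The function
$$F(z)=\lan\la(ug^{1+z}),\lah(vk^{1+\bar z})\ran$$
is entire and bounded on the strip $0\le\mathrm{Re}\,z\le1$. We have $F(\vartheta)=\vfih(y^*\hat x)$. For $t\in\mathbb R$, consider the unit vectors
$$\al_t=\la(ug^{1+it}),\qquad\be_t=\lah(vk^{1-it}),\qquad\mu=\la(g),\qquad\nu=\lah(k).$$
By the trace property, the Fourier transform of $ug^{2+it}$ is $(\om_{\al_t,\mu}\ot\io)(W)$, and $\vfih((vk^{2-it})^*\,\cdot\,)=\om_{\nu,\be_t}$. Therefore
$$F(it)=\lan\al_t,\be_t\ran,\qquad F(1+it)=\lan W(\al_t\ot\nu),\mu\ot\be_t\ran .$$

So $h=1-\mathrm{Re}\,F$ is a bounded harmonic function on the strip, non-negative on its boundary, with $h(\vartheta)<\vep$. The two Poisson kernels of the strip at the point $\vartheta$ are
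$$\frac{\sin\pi\vartheta}{2(\cosh\pi t\mp\cos\pi\vartheta)} .$$
For $|t|\le1$ they are at least $(\sin\pi\vartheta)/26$. Hence there is $t\in[-1,1]$ with $h(it)+h(1+it)\le13\,\vep/\sin\pi\vartheta$. This means that
$$\|\al_t-\be_t\|^2+\|W(\al_t\ot\nu)-\mu\ot\be_t\|^2\le26\,\vep/\sin\pi\vartheta .$$
Consequently,
$$\|W(\al_t\ot\nu)-\mu\ot\al_t\|\le\gamma,\qquad\text{where }\ \gamma=8\,(\vep/\sin\pi\vartheta)^{1/2}.$$

\medskip
\emph{Step 2: $\dist_p(x,\E)\le C\gamma$.} If $\gamma>\gamma_1$, this holds because $0\in\E$. Otherwise, take $w$ as in proposition \ref{near} for $\al=\al_t$. Write $|w|=m^{-1/2}z$, where $z$ is a projection of trace $m$.

Put $s=\vartheta-it$ and $f=(m^{1/2}g)^s-1$. Then $m^{-s/2}w\in\E$ and
$$x-m^{-s/2}w=(ug^{1+it}-w)\,g^s+m^{-s/2}\,w\,zf .$$
We estimate both terms by H\"older's inequality, with $1/p=1/2+\vartheta/2$. Since $\|g^s\|_{2/\vartheta}=1$, the first term has $p$-norm at most $\|\al_t-\la(w)\|$.

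For the second term, note that $|\lambda^s-1|\le4|\lambda-1|$ for all $\lambda\ge0$. This is trivial for $\lambda\le1/2$, and follows from the derivative for $\lambda\ge1/2$. So
$$\|zf\|_2\le4\|z(m^{1/2}g-1)\|_2\le4m^{1/2}\|g-|w|\|_2 .$$
Because $\|w\|_{2/\vartheta}=m^{(\vartheta-1)/2}$, the second term has $p$-norm at most $4\|g-|w|\|_2$. This proves step 2.

\medskip
Now $\sin\pi\vartheta\ge\pi\vartheta(1-\vartheta)\ge(p-1)(2-p)$. So step 2 gives $\vep\ge c\,(p-1)(2-p)\dist_p(x,\E)^2$ for an absolute $c>0$. Letting $\vep$ decrease to $1-\|\hat x\|_q$, we get the inequality.

Finally, a non-zero element of $\E$ is simple and extremal. Applying step 1 to it, we can make $\gamma$ as small as we like, and proposition \ref{near} gives a pre-subgroup.
\end{demo}

\begin{remark}\rm
The exponent $2$ cannot be lowered. Take the group with two elements, its Haar probability measure and its non-trivial character $\chi$. For $x=1+s\chi$ and small $s>0$, we have $\|x\|_p=1+O(s^2)$ and $\|\hat x\|_q\ge1$, while $\dist_p(x,\E)$ is comparable to $s$.
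\end{remark}

We can now state the quantum version of Fournier's theorem. For $x\in M\cap L^2(M)$, put $\mathrm{Ent}(x)=-\vfi(|x|^2\log|x|^2)$, and similarly on $\Mh$.

\begin{theorem}\label{dich}
Every unimodular Kac algebra satisfies exactly one of the following.
\begin{enumerate}
\item[{\rm(A)}] It has a group-like projection. In this case it is algebraic, and the Fourier transform $L^p(M)\to L^q(\Mh)$ has norm $1$ for all $p\in[1,2]$.
\item[{\rm(B)}] The following three inequalities hold, with constants independent of $(M,\de)$.
\begin{itemize}
\item For $1<p<2$, we have $\|\hat x\|_q\le\bigl(1-c(p-1)(2-p)\bigr)\|x\|_p$.
\item For $p_1,p_2,r\in(1,\infty)$ with $1+1/r=1/p_1+1/p_2$, we have $\|x*y\|_r\le K_{p_1,p_2}\|x\|_{p_1}\|y\|_{p_2}$, where $K_{p_1,p_2}<1$.
\item For $x\in M\cap L^1(M)$ with $\|x\|_2=1$, we have $\mathrm{Ent}(x)+\mathrm{Ent}(\hat x)\ge4c$.
\end{itemize}
\end{enumerate}
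\end{theorem}
\begin{demo}
If $e$ is a group-like projection, then $\la(e)/\|e\|_2$ is a pre-subgroup by the definition of $W$. Theorem \ref{alg} shows that $(M,\de)$ is algebraic. Result \ref{basic} gives a non-zero element of $\E$, so the Fourier transform has norm $1$ and (B) fails.

Suppose that there is no group-like projection. By result \ref{basic} there is no pre-subgroup. Theorem \ref{main} then gives $\E=\{0\}$ and the first inequality of (B).

Put $b=1-2c/9$, which is the constant for $p=4/3$. Then
$$\|x*y\|_2=\|\hat x\hat y\|_2\le\|\hat x\|_4\|\hat y\|_4\le b^2\|x\|_{4/3}\|y\|_{4/3}.$$
By \cite{LWW}, Young's inequality holds with constant $1$ on the closed triangle of admissible points $(1/p_1,1/p_2)$. Every interior point is a convex combination of $(3/4,3/4)$, with a weight $\lambda>0$, and a boundary point. Bilinear interpolation gives the second inequality, with $K_{p_1,p_2}=b^{2\lambda}$.

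For the third, note that $\log\|\hat x\|_q-\log\|x\|_p\le-c(p-1)(2-p)$ and that both sides vanish at $p=2$. Divide by $1/p-1/2$ and let $p$ increase to $2$. The left side tends to $-\mathrm{Ent}(\hat x)-\mathrm{Ent}(x)$ and the right side to $-4c$.
\end{demo}

So any single element that violates one of the inequalities in (B) proves that $(M,\de)$ is algebraic. Here is a criterion of the same kind that only involves the convolution algebra.

\begin{corollary}
There is an absolute constant $\vep_0>0$ with the following property. If the convolution algebra $L^1(M)$ contains a non-zero idempotent of norm at most $1+\vep_0$, then $(M,\de)$ has a group-like projection and is algebraic.
\end{corollary}
\begin{demo}
Let $x$ be such an idempotent, and let $s$ be the support of $|\hat x|$. Since $\hat x$ is idempotent, $s\le|\hat x|\le(1+\vep_0)s$. Choose $x'\in L^1(M)\cap L^2(M)$ with $\|x-x'\|_1\le1/2$. Then $s\le4\,s\,|\widehat{x'}|^2s$, so $m=\vfih(s)$ is finite.

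Fourier inversion gives $\|x\|_\infty\le\|\hat x\|_1\le(1+\vep_0)m$. Hence
$$\|x\|_{4/3}\le\|x\|_1^{3/4}\|x\|_\infty^{1/4}\le(1+\vep_0)\,m^{1/4}\le(1+\vep_0)\|\hat x\|_4 .$$
For small $\vep_0$ this excludes case (B).
\end{demo}

\section{The role of the scaling group}

The trivial scaling group entered through lemma \ref{HS}. We now show that corollary \ref{stabKac} and theorem \ref{alg} both fail for general locally compact quantum groups. In particular, the condition on $T_\xi$ cannot be dropped from theorem \ref{stab}.

We use an example of Baaj, Skandalis \& Vaes \cite{BSV}. Fix a prime $\ell$, and let $G$ be the group of maps $t\mapsto at+b$ over $\mathbb Q_\ell$. Let $G_1$ and $G_2$ be the stabilizers of $0$ and $1$. Every $x\in G$ with $x(1)\neq0$ factors uniquely as $x=p_1(x)p_2(x)$ with $p_i(x)\in G_i$. Here $p_1(x)$ is multiplication by $x(1)=a+b$.

By \cite{BSV}, the transformation
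$$w(x,y)=\bigl(x\,p_1(p_2(x)^{-1}y),\ p_2(x)^{-1}y\bigr)$$
induces the multiplicative unitary $W$ of a locally compact quantum group on $L^2(G\times G)$. That is, $Wf$ is $f\circ w$ multiplied by the square root of the Radon--Nikodym derivative. Because $G_1G_2$ is open and different from $G$, this unitary is semi-regular but not regular \cite{BSV}. So the operators $l_\al^*Wr_\be$ are not all compact.

Consider the compact open subgroups
$$K_0=\{a\in\mathbb Z_\ell^*,\ b\in\mathbb Z_\ell\},\qquad K_1=\{a\in1+\ell\mathbb Z_\ell,\ b\in\ell\mathbb Z_\ell\},$$
and let $\xi_0,\xi_1$ be their normalized characteristic functions.

\begin{result}
The vector $\xi_1$ is a pre-subgroup, but the quantum group is not algebraic.
\end{result}
\begin{demo}
The maps $p_1$ and $p_2$ send $K_1$ into $K_1$. So on $K_1\times K_1$, the map $w$ is a composition of two shears that preserve the Haar measure. Hence $\xi_1$ is a pre-subgroup.

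For an algebraic quantum group $A$ with antipode $S$, strong left invariance gives
$$r_{\la(b)}^*W^*l_{\la(a)}\,\la(x)=\la\Bigl(S\bigl((\io\od\vfi)((S^{-1}(a)\ot1)\de(b^*)(1\ot x))\bigr)\Bigr)$$
for $a,b,x\in A$. Since $(S^{-1}(a)\ot1)\de(b^*)\in A\od A$, this operator has finite rank. So all the operators $l_\al^*Wr_\be$ would be compact.
\end{demo}

\begin{result}
We have $\delta(\xi_0)\le2/\sqrt\ell$, but there is no pre-subgroup within distance $1/2$ of $\xi_0$.
\end{result}
\begin{demo}
Give $K_0$ measure $1$. The set $K_0'=\{x\in K_0\mid x(1)\in\mathbb Z_\ell^*\}$ has measure $1-1/\ell$, and $p_1,p_2$ map it into $K_0$. So $w$ maps a subset of $K_0\times K_0$ of measure $(1-1/\ell)^2$ into $K_0\times K_0$, and preserves the measure on it. Hence $\delta(\xi_0)^2\le2-2(1-1/\ell)^2\le4/\ell$.

Suppose that $\xi$ is a pre-subgroup with $\|\xi-\xi_0\|\le1/2$. Let $m$ be the probability measure with density $|\xi|^2$, and let $X=\{\xi\neq0\}$. Then $X\cap K_0$ has measure at least $3/4$, and $m\times m$ is invariant under $w$.

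The second coordinate of $w$ shows that $m$ is stationary under left translation by the independent random element $p_2(x)^{-1}$, where $x$ has law $m$. The first coordinate shows that $m$ is stationary under right translation by $p_1(x)^{-1}$. A stationary probability density on a group is invariant under almost all of the translations involved. This follows from the equality case of Jensen's inequality.

The left and right stabilizers of $m$ are compact, and the compact subgroups of $G_i$ lie in $G_i\cap K_0$. So $X\subseteq K_0'$ up to a null set. Moreover, $p_2(x)$ lies in the left stabilizer for almost all $x\in X$. Because $X$ has measure more than $1/2$, this stabilizer contains all of $G_2\cap K_0$.

Left translation by an element of $G_2\cap K_0$ replaces $x(1)$ by $s(x(1)-1)+1$, where $s\in\mathbb Z_\ell^*$ is arbitrary. A part of $X$ of positive measure has $x(1)$ in a fixed residue class different from $1$ modulo $\ell$. A suitable $s$ moves this part to the class $x(1)\equiv0$. This contradicts $X\subseteq K_0'$.
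\end{demo}

\end{document}
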